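\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\eps}{\varepsilon}

\begin{document}
\pagestyle{plain}
\begin{center}
{\Large\bf A Short Proof of Near-Optimal Complexity\\[2pt]
for Comparison-Based Sorting}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
Iwama and Teruyama showed that $n$ elements can be sorted with
$n\lg n-1.41064n+O(\log n)$ comparisons on average. We give a short,
self-contained proof of this bound. The proof uses no probability, no numerical
optimization and no property of the MergeInsertion sort, and the bound holds
for every input. Its one idea is an induction: any procedure that inserts a
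group of elements into a sorted sequence can be turned into a slightly better
one by pairing up the elements. Continuing the same induction gives
$\lg n!+O(n\log\log n/\log n)$ comparisons in the worst case, so we also obtain
a short proof of Sergeev's bound $\lg n!+o(n)$.
\end{abstract}

\section{Introduction}

How many comparisons does it take to sort $n$ elements? A comparison has two
outcomes and there are $n!$ orders to tell apart, so at least
\[
\lg n! = n\lg n-(\lg e)\,n+O(\log n), \qquad \lg e=1.44269\ldots,
\]
comparisons are needed, on average as well as in the worst case. Binary
insertion already matches the first term, and the question is the coefficient
of $n$. Binary insertion misses that coefficient because of rounding. A search
among $N$ positions takes up to $\ceil{\lg N}$ comparisons, which is close to
$\lg N$ only when $N$ is at or slightly below a power of two.

For the average case, Edelkamp and Wei\ss~\cite{EW14} proved the coefficient
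$-1.3999$ for the MergeInsertion sort of Ford and Johnson~\cite{FJ59}. The main
theorem of Iwama and Teruyama~\cite[Theorem~3]{IT17} improves the upper bound
for sorting to
\begin{equation}\label{eq:IT}
n\lg n-1.41064n+O(\log n).
\end{equation}
Their proof finds the expected cost of a two-element insertion as a piecewise
function of the length, integrates it, combines the result with the known cost
of MergeInsertion, and evaluates the worst value of the resulting periodic
coefficient. Later, Sergeev~\cite{Ser20} proved that $\lg n!+o(n)$ comparisons
suffice even in the worst case. This implies~(\ref{eq:IT}), but the proof takes
an eighteen-page article and involves the geometry of simplices.

\medskip
{\bf Our Contribution}~~
We prove~(\ref{eq:IT}), with the coefficient $-1.413$ and for every input
(Theorem~\ref{thm:main}), by means of a new algorithm. The proof consists of two
short lemmas and needs only binary search and Stirling's formula. Another value
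of one parameter gives $\lg n!+O(n\log\log n/\log n)$
(Theorem~\ref{thm:opt}).

Here is the idea, with error terms left out. Suppose that we can insert a large
group of elements into a much longer sorted sequence, of any length $u$, for
$\lg(\beta u)$ comparisons per element. Binary insertion does this with
$\beta=2$, and our goal is to bring $\beta$ down to $1$. Since binary insertion
remains available, the price per element is in fact $\lg h(u)$, where
$h(u)=\min\{\beta u,\,2^{\ceil{\lg u}}\}$.

To insert a group into a sequence of length $N$, we first arrange it in pairs
$A<B$. We cut the sequence into $q$ blocks so that the area under the graph of
$h$ is the same over each block, and we find the block of each $B$. If this
block has width $w$ and ends at position $c$, then $B$ has $w$ possible
positions and $A$ has $c$. We insert the $B$'s of each block as one group and
their partners as another. Since $w\,h(c)\approx\frac1q\int_0^N h$, the cost of
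a pair is about
\[
1+\lg q+\lg(\beta w)+\lg h(c)\;\approx\;\lg\Bigl(2\beta\int_0^N h(u)\,du\Bigr),
\]
whichever block it falls into. If $h(u)$ were equal to $\beta u$, this would be
$2\lg(\beta N)$, so pairing loses nothing. But $h(u)<\beta u$ just below each
power of two. Hence $\beta$ has decreased, and we can repeat.

\medskip
{\bf Related Work}~~
The closest work is~\cite{Ser20}. The bound $\lg n!+o(n)$ is Sergeev's, and so is
the approach of reaching it by inserting a large group of elements together.
Comparing elements in pairs, so that the larger one limits the search for the
smaller one, goes back to Ford and Johnson~\cite{FJ59}. Optimal insertion of a
single pair was studied in~\cite{HL71,TAB86}. From Iwama and
Teruyama~\cite{IT17} we take the idea of using binary insertion at lengths close
to a power of two and pair insertion at the other lengths. Stober and
Wei\ss~\cite{SW20} improved the average-case coefficient of MergeInsertion
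itself to $-1.4005$. What is new here, to our knowledge, is the induction on
$\beta$, with blocks cut according to the cost of the previous procedure. No
result of these papers is used below.

\medskip
{\bf Notations and Assumptions.}
The input elements are distinct, and $\lg$ is the logarithm to base two. Only
comparisons between input elements are counted. The {\em complexity} of an
algorithm is its worst-case number of comparisons, so it also bounds the average
over the $n!$ input orders. Binary insertion of one element into a sorted
sequence of fewer than $N$ elements takes at most $\ceil{\lg N}$ comparisons.

\section{Our Algorithm and Its Analysis}\label{sec:alg}

The algorithm has an integer parameter $a\ge32$, called the {\em level}. Let
\[
\beta_a=1+\frac{32}{a},\qquad K_a=(a!)^6,\qquad
h_a(u)=\min\bigl\{\beta_a u,\;2^{\ceil{\lg u}}\bigr\}\quad(u>0).
\]
The function $h_a$ is nondecreasing, and $u\le h_a(u)\le\beta_a u\le 2u$. The
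number $K_a$ only serves to absorb error terms.

\begin{algorithm}[t]
\caption{{\sc GroupSort}$(a,S)$}
{\bf Input:} A level $a\ge32$ and a sequence $S=(s_1,\ldots,s_n)$.\\
{\bf Output:} The elements of $S$ in sorted order.\\
Step 1. Divide $S$ into consecutive groups of $\ceil{\sqrt n\,}$ elements (the
last may be smaller).\\
Step 2. Start with an empty $T$. For each group $X$ in turn, replace $T$ by
{\sc PairInsert}$(a,X,T)$.
\end{algorithm}

\begin{algorithm}[t]
\caption{{\sc PairInsert}$(a,X,T)$}
{\bf Input:} A level $a\ge32$, a nonempty set $X$ and a sorted sequence
$T=(t_1,\ldots,t_\ell)$.\\
{\bf Output:} The elements of $X$ and $T$ in sorted order.\\
Step 1. Let $N=|T|+K_a|X|$. If $2^{\ceil{\lg N}}\le\beta_aN$, insert the
elements of $X$ one by one using binary insertion, and stop.\\
Step 2. Take $q$ and $c_0,\ldots,c_q$ from Lemma~\ref{lem:cut}. Define the pivots
$p_j=t_{\floor{c_j}}$, where $t_0=-\infty$ and $t_i=+\infty$ for $i>\ell$.\\
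Step 3. Divide $X$ into pairs, setting one element aside if $|X|$ is odd. For
each pair, compare its elements and name them $A<B$. Find the $j$ with
$p_{j-1}<B<p_j$ by binary search. Put $A$ in $\mathcal A_j$ and $B$ in
$\mathcal B_j$.\\
Step 4. For each $j$ with $\mathcal B_j\ne\emptyset$, make two calls of
{\sc PairInsert} at level $a-1$. First insert $\mathcal B_j$ into the part of the
current sequence strictly between $p_{j-1}$ and $p_j$. Then insert
$\mathcal A_j$ into the part of the current sequence strictly below $p_j$.\\
Step 5. If an element was set aside, insert it using binary insertion.
\end{algorithm}

The sorting algorithm is Algorithm~1, and all of its comparisons are made by
Algorithm~2. We call $N=|T|+K_a|X|$ the {\em size} of the call
{\sc PairInsert}$(a,X,T)$. Since $\beta_{32}=2$, a call at level $32$ always
stops in Step~1, so the recursion terminates.

The first lemma supplies the blocks used in Step~2. It is a statement about real
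numbers only, and its proof in Section~\ref{sec:cut} defines the $c_j$
explicitly. The margin $d$ leaves room for the new elements.

\begin{lemma}\label{lem:cut}
Let $a>32$ and $N\ge1$. Let $L$ be the power of two with $a^2/2<L\le a^2$, and
put $q=L^2$ and $d=N/L^3$. There are real numbers $0=c_0<c_1<\cdots<c_q=N$ such
that, for $j=1,\ldots,q$,
\begin{equation}\label{eq:cut}
2q\cdot h_{a-1}(c_j-c_{j-1}+d)\cdot h_{a-1}(c_j+d)\;\le\;(\beta_aN)^2 .
\end{equation}
\end{lemma}

The logarithm of the left side of~(\ref{eq:cut}) is what we charge to a pair in
block $j$. This leads to the second lemma, proved in Section~\ref{sec:insert}.

\begin{lemma}\label{lem:insert}
A call {\sc PairInsert}$(a,X,T)$ of size $N$ returns the sorted sequence after at
most $|X|\lg h_a(N)+K_a$ comparisons.
\end{lemma}

Adding up over the groups gives the cost of sorting.

\begin{theorem}\label{thm:general}
For all $a\ge32$ and $n\ge1$, the complexity of {\sc GroupSort} is at most
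\[
\lg n!+\frac{32\lg e}{a}\,n+K_a\ceil{\sqrt n\,}\bigl(\lg(n+1)+1\bigr).
\]
\end{theorem}

\begin{proof}
Let $D=K_a\ceil{\sqrt n\,}$. The call that inserts $s_i$ has size at most $i+D$,
and there are at most $\ceil{\sqrt n\,}$ groups. By Lemma~\ref{lem:insert}, the
number of comparisons is at most
\[
\sum_{i=1}^n\lg\bigl(\beta_a(i+D)\bigr)+D
=\lg n!+n\lg\beta_a+\lg\binom{n+D}{D}+D .
\]
Now use $\lg\beta_a\le(32/a)\lg e$ and
$\binom{n+D}{D}=\prod_{k=1}^{D}(1+n/k)\le(n+1)^D$.
\end{proof}

\begin{theorem}\label{thm:main}
At level $a=1600$, the complexity of {\sc GroupSort} is at most
$n\lg n-1.413n+O(1)$. In particular, $n$ elements can be sorted with at most
$n\lg n-1.41064n+O(\log n)$ comparisons on average.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:general} and Stirling's formula give the bound
$n\lg n-(0.98\lg e)\,n+O(\sqrt n\log n)$. Since $0.98\lg e>1.4138$, this is below
$n\lg n-1.413n$ for all but finitely many $n$.
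\end{proof}

\subsection{Proof of Lemma~\ref{lem:cut}}\label{sec:cut}

Write $h=h_{a-1}$ and $\beta=\beta_{a-1}=1+\eps$, where $\eps=32/(a-1)\le1$. Then
$L>(a-1)^2/4=256/\eps^2$. Let
\[
s=\frac NL,\qquad R=N+2s,\qquad J=\int_0^N h(u+2s)\,du .
\]
Note that $R^2\le(1+5/L)N^2\le2N^2$. We choose the $c_j$ so that they cut the
area $J$ into $q$ equal parts:
\[
\int_{c_{j-1}}^{c_j}h(u+2s)\,du=\frac Jq\qquad(j=1,\ldots,q).
\]

We first bound $J$, which is at most the area under $h$ over $(0,R]$. Let $P$ be
the power of two with $R/2<P\le R$. We have $h(u)\le\beta u$ everywhere and
$h(u)\le P$ for $u\le P$. So the region under $h$ lies under the line $\beta u$
and misses the interior of the triangle with vertices $(P/\beta,P)$, $(P,P)$ and
$(P,\beta P)$. This triangle has area $\eps^2P^2/(2\beta)$. Therefore
\begin{equation}\label{eq:area}
2\beta J\le\beta^2R^2-\eps^2P^2\le\Bigl(\beta^2-\frac{\eps^2}{4}\Bigr)R^2 .
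\end{equation}
In particular, $J\le R^2\le2N^2=2qs^2$.

Now fix $j$ and let $w=c_j-c_{j-1}$. Since $h$ is nondecreasing and $h(u)\ge u$,
\[
2s\,w\;\le\;w\,h(c_{j-1}+2s)\;\le\;J/q\;\le\;2s^2 .
\]
Thus $w\le s$. As $d=s/q\le s$, we get $c_j+d\le c_{j-1}+2s\le R$. It follows
that
\[
q\,w\,h(c_j+d)\le J
\qquad\text{and}\qquad
q\,d\,h(c_j+d)\le s\cdot2R\le 2R^2/L .
\]
Using $h(w+d)\le\beta(w+d)$, $\beta\le2$ and~(\ref{eq:area}), we obtain
\[
2q\,h(w+d)\,h(c_j+d)\;\le\;2\beta J+\frac{8R^2}{L}
\;\le\;\Bigl(\beta^2-\frac{\eps^2}{4}+\frac8L\Bigr)R^2 .
\]
Recall that $L>256/\eps^2$ and $R^2\le(1+5/L)N^2$. The factor in parentheses lies
between $0$ and $4$, so the right side is at most
\[
\Bigl(\beta^2-\frac{\eps^2}{4}+\frac{28}{L}\Bigr)N^2
\;\le\;\Bigl(\beta^2-\frac{\eps^2}{8}\Bigr)N^2
\;\le\;\Bigl(\beta-\frac{\eps^2}{32}\Bigr)^2N^2 .
\]
Finally, $\beta-\beta_a=\frac{32}{a(a-1)}\le\frac{\eps^2}{32}$. Hence
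$0<\beta-\eps^2/32\le\beta_a$, which gives~(\ref{eq:cut}). \qed

\subsection{Proof of Lemma~\ref{lem:insert}}\label{sec:insert}

We use induction on $a$. Let $m=|X|$. If the call stops in Step~1, then each
element is inserted into a sequence of fewer than $N$ elements, at a cost of at
most $\ceil{\lg N}=\lg h_a(N)$. This covers the base case $a=32$. Otherwise
$a>32$ and $h_a(N)=\beta_aN$. Let $L$, $q$ and $d$ be as in Lemma~\ref{lem:cut}.

Since $N$ is an integer larger than $\ell$, we have
$-\infty=p_0\le p_1\le\cdots\le p_q=+\infty$. So each $B$ satisfies
$p_{j-1}<B<p_j$ for exactly one $j$. As $q$ is a power of two, Step~3 spends at
most $1+\lg q$ comparisons on each pair. The partner of $B$ satisfies $A<B<p_j$,
so Step~4 inserts both elements into parts of the sequence where they belong. By
induction, the output is sorted.

Next we bound the sizes of the two calls made for block $j$. At most
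$c_j-c_{j-1}$ elements of the original $T$ lie strictly between $p_{j-1}$ and
$p_j$, and at most $c_j$ lie below $p_j$. An element of $X$ adds $K_{a-1}$ to the
size of a call if that call inserts it, and at most $1$ otherwise. So the
elements of $X$ add at most
\[
K_{a-1}m=\frac{K_am}{a^6}\le\frac{N}{L^3}=d
\]
in total. The two sizes are therefore at most $c_j-c_{j-1}+d$ and $c_j+d$.

Apply the induction hypothesis to these calls, and leave aside for the moment the
additive term $K_{a-1}$ of each. Since $h_{a-1}$ is nondecreasing, a pair in
block $j$ accounts for at most
\[
1+\lg q+\lg h_{a-1}(c_j-c_{j-1}+d)+\lg h_{a-1}(c_j+d)\;\le\;2\lg(\beta_aN)
\]
comparisons in Steps~3 and~4, by~(\ref{eq:cut}). The element of Step~5, if there
is one, costs at most $\ceil{\lg N}\le\lg(\beta_aN)+1$. There are at most
$2q\le2a^4$ recursive calls, so the total is at most
\[
m\lg(\beta_aN)+1+2a^4K_{a-1}\;\le\;m\lg h_a(N)+K_a ,
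\]
as required. \qed

\section{Improvement of the Linear Term}

Theorem~\ref{thm:general} holds for all $a$ and $n$, so the level may grow with
$n$. This closes the gap in the linear term.

\begin{theorem}\label{thm:opt}
With a suitable level $a=a(n)$, the complexity of {\sc GroupSort} is
\[
\lg n!+O\Bigl(\frac{n\log\log n}{\log n}\Bigr).
\]
\end{theorem}

\begin{proof}
Take $a=\floor{\lg n/(24\lg\lg n)}$ when $n$ is large enough for this to be at
least $32$, and $a=32$ for the finitely many other $n$. For large $n$ we have
$K_a\le a^{6a}\le(\lg n)^{6a}\le n^{1/4}$. In Theorem~\ref{thm:general}, the
second term is then $O(n\log\log n/\log n)$ and the third is $O(n^{3/4}\log n)$.
\end{proof}

\section{Final Remarks}

We reach the bound of~\cite{IT17} with a different algorithm, and we say nothing
new about the particular algorithm analyzed there. The price of the short proof
is a very large hidden constant: Theorem~\ref{thm:main} involves
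$K_{1600}=(1600!)^6$. For inputs of realistic length, the algorithms
of~\cite{FJ59,IT17} remain the ones to use. The constant is large because every
level multiplies the number of groups while lowering $\beta$ only by an amount of
order $(\beta-1)^2$. It would be interesting to know whether a faster iteration
can give $\lg n!+O(n^{1-\delta})$ comparisons for some $\delta>0$.

\end{document}
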